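\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\CC P}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uV}{\underline{V}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\begin{document}

\title[Orbit types of circle actions on exotic spheres]{On the number of orbit types of circle actions on exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
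How simple can a smooth effective circle action on a given exotic sphere be? We measure this by the number of orbit types, which is two for a semifree action with fixed points, and we show that no universal bound exists. For every $r\geq 2$ there are exotic spheres, in infinitely many dimensions, which admit an effective circle action with $r$ orbit types and none with fewer. All of them bound spin manifolds. In particular, the existence of a semifree circle action is not preserved by connected sums of homotopy spheres. The proof combines an exact formula for the least number of orbit types, valid for a class of spheres of odd order, with the Maynard--Tao theorem on prime values of linear forms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Theta_n$, $n\geq 5$, be the group of oriented homotopy $n$-spheres under connected sum. All manifolds and actions in this paper are smooth. An effective action of $S^1$ on $\Sigma\in\Theta_n$
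\begin{itemize}
\item has {\it $r$ orbit types} if exactly $r$ subgroups of $S^1$ occur as isotropy groups;
\item is {\it semifree} if no isotropy group other than $\{1\}$ and $S^1$ occurs.
\end{itemize}
The central problem on the symmetries of exotic spheres is due to W.-C. Hsiang and W.-Y. Hsiang.

\begin{question}[{\cite{HH}}]\label{q:HH}
Does every exotic sphere admit an effective circle action?
\end{question}

This is still open, see \cite{BaQ} and \cite{KQW}. The answer is positive for the spheres that bound parallelizable manifolds. Actions on other spheres were found by Bredon \cite{Br}, Schultz \cite{S1}, Joseph \cite{J}, Botvinnik and Quigley \cite{BoQ}, and Bauer and Quigley \cite{BaQ}, among others. Much of this work concerns semifree actions. For spheres that bound spin manifolds, Schultz reduced the existence of a semifree action with a fixed set of given dimension to homotopy theory. See \cite{J}, where the remaining spheres are studied and more general actions are used. It is natural to ask whether actions of such a simple kind can suffice for Question \ref{q:HH}.

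\begin{definition}
For a homotopy sphere $\Sigma$, let $o(\Sigma)$ be the least number of orbit types of an effective circle action on $\Sigma$. We put $o(\Sigma)=\infty$ if there is no such action.
\end{definition}

If $n$ is even, an effective action has both free orbits and fixed points. Thus $o(\Sigma)\geq 2$, with equality exactly when $\Sigma$ has a semifree action.

\begin{question}\label{q:main}
Does every even-dimensional homotopy sphere which bounds a spin manifold admit a semifree circle action? If not, is $o(\Sigma)$ at least bounded on the spheres that admit a circle action?
\end{question}

The first part is the semifree case of Question \ref{q:HH} for these spheres. The second part is our own quantitative formulation. We answer both in the negative, and we determine the finite values of $o$ in even dimensions.

\begin{theorem}\label{thm:main}
For every $r\geq 2$ there are infinitely many even $n$ for which some exotic sphere $\Sigma\in\Theta_n$ of odd order has $o(\Sigma)=r$.
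\end{theorem}

That is, $\Sigma$ admits an effective circle action with $r$ orbit types, and it admits none with fewer. Spin bordism has no odd torsion, so these spheres bound spin manifolds.

Theorem \ref{thm:main} comes from an exact formula. For $n$ even, the Pontryagin--Thom construction identifies the odd order elements of $\Theta_n$ with those of the stable stem $\pi_n^s$. We write $x_p(\Sigma)\in\pi_n^s$ for the $p$-primary component of the class of $\Sigma$. For an odd prime $p$, let $\alpha_1\in\pi^s_{2p-3}$ and $\beta_1\in\pi^s_{2p^2-2p-2}$ be Toda's elements of order $p$.

\begin{theorem}\label{thm:formula}
Let $\Sigma\in\Theta_{2m}$ be an exotic sphere of odd order, and let $S$ be the set of primes dividing its order. Assume that for each $p\in S$:
\begin{enumerate}
\item $\alpha_1\cdot x_p(\Sigma)$ is not in the image of the $J$-homomorphism;
\item $x_p(\Sigma)$ is divisible by $\beta_1$, and $m\geq 2p^2$.
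\end{enumerate}
Let $c$ be the least number of blocks in a partition of $S$ such that the product of the primes in each block is at most $m$. Then
$$
o(\Sigma)=c+1 .
$$
\end{theorem}

Condition (2) alone gives $o(\Sigma)\leq c+1$, so Question \ref{q:HH} has a positive answer for all the spheres that satisfy it. We also get the following.

\begin{corollary}\label{cor:sum}
For infinitely many $n$, the homotopy spheres that admit a semifree circle action do not form a subgroup of $\Theta_n$.
\end{corollary}

We do not settle Question \ref{q:HH} itself. Theorem \ref{thm:main} shows that a positive answer cannot come from any construction with a bounded number of orbit types. We know of no earlier result showing that $o$ is unbounded, or that it takes any prescribed finite value.

The lower bound in Theorem \ref{thm:formula} rests on a congruence for the codimension of the fixed set of $\ZZ_p\subset S^1$. This congruence is essentially due to Schultz \cite[Theorem 4.18]{S2}. A closely related statement for $\ZZ_p$-actions, with an exception for two-dimensional fixed sets, is proved by Kuhn, Quigley and Wang \cite[Theorem 8.4]{KQW}. We include a proof of the form we need. The upper bound uses Bredon's pairing \cite{Br}. Bredon applied it equivariantly along one orbit, and we apply it along an invariant submanifold given by a twisted circle transfer. Twisted transfers play a similar role for $\ZZ_p$-actions in \cite{KQW}. The new points are to impose the congruences for many primes on a single action, to show that they are the only constraint on the number of orbit types, and to find dimensions where arbitrarily many primes of size comparable to $\sqrt{m}$ are present.

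We use freely the Pontryagin--Thom construction and the basic properties of normal invariants, for which see \cite{MM}. The facts on the stable stems that we need can be found in \cite{T} and \cite{R}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homotopy spheres and the stable stems}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\varphi:\Theta_n\to\coker J_n$ be the Kervaire--Milnor homomorphism.

\begin{theorem}[{\cite{KM}}]\label{thm:KM}
For even $n\geq 6$, the map $\varphi$ is injective and its cokernel has order at most $2$.
\end{theorem}

In even degrees $\im J$ is a $2$-group. Hence $\varphi$ identifies the odd order elements of $\Theta_n$ and $\pi_n^s$, as stated in the introduction.

From now on $p$ is an odd prime, $q=2p-2$, and $\cP^i$ are the mod $p$ Steenrod powers.

\begin{theorem}[{\cite{T}, see also \cite[Section 4.4]{R}}]\label{thm:Toda}
After localization at $p$, the following hold.
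\begin{enumerate}
\item The first non-zero stem of positive degree is $\pi^s_{q-1}=\ZZ_p$. Its generator $\alpha_1$ is detected by $\cP^1$.
\item The first non-zero stem of positive even degree is $\pi^s_{pq-2}=\ZZ_p$, with generator $\beta_1$.
\item There are elements $\beta_j$ of order $p$ and degree $2j(p^2-1)-2p$, for $1\leq j\leq p-1$, such that $\alpha_1\beta_1^{a}\beta_j\neq 0$ whenever $a\geq 0$ and $a+j\leq p-1$.
\end{enumerate}
\end{theorem}

Recall also that the $p$-primary part of $\im J$ lies in degrees congruent to $-1$ modulo $q$.

\begin{corollary}\label{cor:Toda}
Suppose that
\begin{equation}\label{eqn:m}
m=i(p^2-1)-bp,\qquad 2\leq b\leq i\leq p-2 .
\end{equation}
Then $\pi^s_{2m}$ contains an element $x$ of order $p$ which is divisible by $\beta_1$ and satisfies $\alpha_1x\notin\im J$.
\end{corollary}

\begin{proof}
Take $x=\beta_1^{b-1}\beta_{i-b+1}$. It has degree $2m$, and $\alpha_1x\neq0$ by Theorem \ref{thm:Toda}(3). The degree of $\alpha_1x$ is congruent to $-2b-1$ modulo $q$, and $0<2b<q$. So $\alpha_1x\notin \im J$.
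\end{proof}

Our actions will be built with the following construction.

\begin{theorem}[{\cite[Section 1 and Corollary 2.2]{Br}}]\label{thm:Bredon}
Let $P\subset S^{d+e}$ be a closed $d$-dimensional submanifold with a normal framing, which represents $\gamma\in\pi_d^s$, where $d<e-1$. Let $\Sigma'\in\Theta_e$, and let $\Sigma'_0$ be the complement of the interior of an embedded disc. Replacing the tubular neighbourhood $P\times D^e$ by $P\times\Sigma'_0$ gives a homotopy sphere $\Sigma$ with
$$
\varphi(\Sigma)=\pm\,\varphi(\Sigma')\cdot\gamma .
$$
\end{theorem}

The sign depends only on conventions and will not matter.

Finally we fix notation for representations. Let $\CC_w$ be the complex line on which $S^1$ acts with weight $w\geq1$. A real representation of $S^1$ has the form $V=\RR^a\oplus\CC_{w_1}\oplus\cdots\oplus\CC_{w_l}$. We put
$$
k_p(V)=\#\{j\,|\,p\nmid w_j\},
$$
so that the fixed subspace of $\ZZ_p$ has codimension $2k_p(V)$. We write $S^V$ for the one-point compactification of $V$, viewed as the unit sphere of $V\oplus\RR$.

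Given a principal circle bundle with Euler class $u$, let $\uV$ be the vector bundle associated with $V$. The total Steenrod power $\cP=\sum\cP^i$ multiplies the Thom class of a line bundle $L$ by $1+c_1(L)^{p-1}$. Modulo $p$, the number $w^{p-1}$ is $0$ if $p\,|\,w$, and $1$ otherwise. Therefore the Thom class $U$ of $\uV$ satisfies
\begin{equation}\label{eqn:Wu}
\cP(U)=(1+u^{p-1})^{k_p(V)}\,U .
\end{equation}
By multiplicativity the formula extends to differences of representations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:formula}}\label{sec:formula}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The theorem follows from an obstruction (Proposition \ref{prop:congruence}) and a matching existence result (Proposition \ref{prop:action}).

\begin{proposition}[{compare \cite[Theorem 4.18]{S2}, \cite[Theorem 8.4]{KQW}}]\label{prop:congruence}
Let $n$ be even and let $\Sigma\in\Theta_n$ have odd order. Suppose that $S^1$ acts on $\Sigma$, and let $V$ be the tangent representation at a fixed point. If $\alpha_1\cdot x_p(\Sigma)\notin\im J$, then $p$ divides $k_p(V)$.
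\end{proposition}

\begin{proof}
Collapsing the complement of an invariant disc around the fixed point gives an equivariant map $f:\Sigma\to S^V$ of degree one, which we may take smooth. It induces a map of fibre bundles over $\CP^{p-1}$,
$$
\tilde f:\ S^{2p-1}\times_{S^1}\Sigma\longrightarrow E=S^{2p-1}\times_{S^1}S^V .
$$
This is a homotopy equivalence on each fibre, hence a homotopy equivalence of closed manifolds. Let $\nu\in[E,G/O]$ be its normal invariant. The map $\tilde f$ is transverse to a fibre $S^n\subset E$, and the preimage of that fibre is $\Sigma$. So the restriction $\nu_0\in\pi_n(G/O)$ of $\nu$ is the normal invariant of $f$. Up to sign, $\nu_0$ is the image of $\varphi(\Sigma)$ under the injection $\coker J_n\to\pi_n(G/O)$.

The fixed point $\infty\in S^V$ defines a section $\sigma$ of the projection $\rho:E\to\CP^{p-1}$. The quotient $T=E/\sigma(\CP^{p-1})$ is the Thom space of $\uV$. In the group $[E,G/O]$, the class $\nu-\rho^*\sigma^*\nu$ vanishes on the section and restricts to $\nu_0$ on the fibre. Hence $\nu_0$ factors through the inclusion $\iota:S^n\to T$ of the bottom cell.

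The space $T$ has one cell in each of the dimensions $n,n+2,\ldots,n+q$, besides the base point. Since $x_p(\Sigma)\neq0$, we have $n\geq pq-2$, so these cells are attached in the stable range. We localize at $p$. The odd stems below $q-1$ vanish, so the attaching map of the top cell is a multiple of $\alpha_1$ on the bottom cell.

Assume that $p\nmid k_p(V)$. By (\ref{eqn:Wu}) we have $\cP^1U=k_p(V)\,u^{p-1}U\neq0$, so this multiple is non-zero. Thus $\iota\circ\alpha_1$ is null-homotopic in $T$, and $\nu_0\circ\alpha_1=0$. The identification $\pi_*(G)\cong\pi_*^s$ in positive degrees commutes with composition, and the kernel of $\pi_*(G)\to\pi_*(G/O)$ is $\im J$. It follows that $\alpha_1\cdot x_p(\Sigma)\in\im J$, against the hypothesis.
\end{proof}

We turn to the construction of actions. The next lemma is a form of Toda's description of $\beta_1$ as the $p$-fold bracket $\langle\alpha_1,\ldots,\alpha_1\rangle$.

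\begin{lemma}\label{lem:bracket}
Let $Y$ be a spectrum with one cell in each even dimension from $0$ to $(p-1)q$, and no other cells. Let $U$ generate $H^0(Y,\ZZ_p)$, and suppose that $\cP^{p-1}U\neq0$. Then the inclusion of the bottom cell sends $\beta_1$ to zero.
\end{lemma}

\begin{proof}
We work $p$-locally. Let $Y'$ be obtained from $Y$ by removing the top cell, and consider
$$
\alpha_1:S^{pq-1}\longrightarrow S^{(p-1)q}=Y/Y' .
$$
The obstruction to lifting this map to $Y/S^0$ lies in $\pi_{pq-2}(Y'/S^0)$. The cells of $Y'/S^0$ contribute to this group through the even stems between $q$ and $pq-4$. These vanish by Theorem \ref{thm:Toda}(2). So there is a lift $g\in\pi_{pq-1}(Y/S^0)$, and its boundary $\partial g\in\pi_{pq-2}(S^0)$ is a multiple of $\beta_1$.

If $\partial g=0$, then $g$ lifts to a map $S^{pq-1}\to Y$. In the cone of this map, $\cP^1$ is non-zero on the class of degree $(p-1)q$, because $\cP^1$ detects $\alpha_1$. So $\cP^1\cP^{p-1}U\neq0$ in the cone, which contradicts the Adem relation $\cP^1\cP^{p-1}=0$. Therefore $\partial g$ generates $\pi^s_{pq-2}$, and the lemma follows by exactness.
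\end{proof}

The next statement says that $\beta_1$ lies in the image of a twisted circle transfer. For the untwisted transfer see Knapp \cite{Kn}.

\begin{proposition}\label{prop:transfer}
Let $V=(\CC_1)^k\oplus V'$ be a representation of even dimension $n$. Suppose that
\begin{equation}\label{eqn:V}
n\geq 4p^2,\qquad 4k>n,\qquad p\,|\,k_p(V).
\end{equation}
Put $d=pq-2$ and $e=n-d$. Then every multiple of $\beta_1$ is represented by a closed invariant framed submanifold $P^d\subset V$ on which $S^1$ acts freely. Moreover, the framing comes from an invariant tubular neighbourhood $P\times D^e$, with trivial action on the factor $D^e$.
\end{proposition}

\begin{proof}
The circle acts freely on the open set $V_0=(\CC^k-\{0\})\times V'$. Let $\pi:V_0\to B$ be the quotient map, and let $\lambda$ be the line bundle on $B$ associated with $\CC_1$. Then $B$ is an $(n-1)$-manifold and
$$
B\simeq\CP^{k-1},\qquad S(\lambda)=V_0\simeq S^{2k-1},\qquad TB\oplus\RR\cong\uV .
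$$
Consider the virtual bundles of rank zero
$$
\zeta=\RR^{n}-\uV,\qquad \xi=\zeta+\RR^2-\lambda .
$$
The pair formed by the disc and circle bundles of $\lambda$ gives a cofibre sequence of Thom spectra $V_0^{\xi}\to B^{\xi}\to B^{\xi+\lambda}=S^2\wedge B^{\zeta}$. Hence we have an exact sequence
\begin{equation}\label{eqn:Gysin}
\pi_{d-1}(B^\zeta)\stackrel{\tau}{\longrightarrow}\pi_d(V_0^\xi)\longrightarrow\pi_d(B^\xi).
\end{equation}
The bundles $\uV$ and $\lambda$ are canonically trivial on $V_0$. Also $k>p^2$, so $d<2k-1$. Thus $\pi_d(V_0^\xi)=\pi_d^s$, and the second map in (\ref{eqn:Gysin}) is induced by the inclusion of the bottom cell.

Let $U$ be the Thom class of $\xi$ and put $z=u^{p-1}$. By (\ref{eqn:Wu}),
$$
\cP(U)=(1+z)^{-k_p(V)-1}\,U .
$$
Since $p\,|\,k_p(V)$, we have $(1+z)^{k_p(V)}\equiv1$ modulo $z^p$. Therefore $\cP^{p-1}U=z^{p-1}U$, and this is non-zero because $(p-1)^2\leq k-1$. Lemma \ref{lem:bracket}, applied to the $(p-1)q$-skeleton of $B^\xi$, shows that $\beta_1$ maps to zero in $\pi_d(B^\xi)$. So every multiple of $\beta_1$ has the form $\tau(\delta)$.

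It remains to interpret this geometrically. The class $\delta$ is represented by a closed $(d-1)$-manifold $Q$, a map $g:Q\to B$, and a stable isomorphism $TQ\oplus\RR^e\cong g^*TB$. As $n\geq4p^2$, we have $e>d+1$. So we can take $g$ to be an embedding, and the stable trivialization of its normal bundle comes from an actual one. This gives a tubular neighbourhood $Q\times D^e\subset B$. Its preimage under $\pi$ is equivariantly $P\times D^e$, where $P=\pi^{-1}(Q)$.

The connecting homomorphism $\tau$ sends the class of $Q$ to that of the boundary of the disc bundle of $\lambda|_Q$, which is $P$. The induced structure is the isomorphism $TP\oplus\RR^e\cong TV_0|_P=P\times V$ obtained by adding the direction of the orbits to both sides of $TQ\oplus\RR^e\cong TB|_Q$. This is the framing defined by $P\times D^e\subset V$. Hence $P$ represents $\tau(\delta)$.
\end{proof}

\begin{proposition}\label{prop:action}
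Let $n$ be even and let $\Sigma\in\Theta_n$ have odd order. Let $V=(\CC_1)^k\oplus V'$ be a representation of dimension $n$. Suppose that for every prime $p$ dividing the order of $\Sigma$, the class $x_p(\Sigma)$ is divisible by $\beta_1$ and (\ref{eqn:V}) holds. Then $\Sigma$ admits a circle action with the same isotropy groups as $V$.
\end{proposition}

\begin{proof}
Fix such a prime $p$. Write $x_p(\Sigma)=y\beta_1$, where $y\in\pi^s_e$ is $p$-primary and $e=n-(pq-2)$. Since $e$ is even, Theorem \ref{thm:KM} gives $\Sigma'\in\Theta_e$ with $\varphi(\Sigma')=y$.

Take $P\times D^e\subset V\subset S^V$ as in Proposition \ref{prop:transfer}, with $P$ representing $\pm\beta_1$. Replace it by $P\times\Sigma'_0$, and let $S^1$ act on the first factor. The gluing map is the identity on $P$, so it is equivariant. We obtain a smooth circle action on a homotopy sphere $\Sigma_p$. By Theorem \ref{thm:Bredon}, for the right choice of sign we have $\varphi(\Sigma_p)=x_p(\Sigma)$. Only free orbits were removed and inserted. So the isotropy groups of $\Sigma_p$ are those of $V$, and the action is unchanged near the points $0$ and $\infty$.

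Now order the primes, and join the point $\infty$ of each $\Sigma_p$ to the point $0$ of the next one by an equivariant connected sum. The result is the oriented connected sum of the $\Sigma_p$, with a circle action whose isotropy groups are those of $V$. Its image under $\varphi$ is $\sum_px_p(\Sigma)=\varphi(\Sigma)$. By Theorem \ref{thm:KM} it is diffeomorphic to $\Sigma$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:formula}.}
First we prove that $o(\Sigma)\geq c+1$. Take an effective circle action on $\Sigma$. It has a fixed point since $\chi(\Sigma)=2$. The tangent representation $V$ at this point is faithful, and all its isotropy groups occur in $\Sigma$. Faithfulness gives $1\leq k_p(V)\leq m$ for every $p$.

Partition $S$ according to the value of $k_p(V)$. By condition (1) and Proposition \ref{prop:congruence}, the product of the primes in a block divides their common value of $k_p(V)$. So this product is at most $m$. Hence $k_p(V)$ takes at least $c$ different values on $S$.

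For $p\in S$, let $H_p$ be the kernel of the action on the fixed subspace $V^{\ZZ_p}$. It is the isotropy group of a generic vector of that subspace. It contains $\ZZ_p$, and so $V^{H_p}=V^{\ZZ_p}$. Thus $H_p$ determines $k_p(V)$, and there are at least $c$ different non-trivial isotropy groups. The trivial group occurs too, which proves the inequality.

Now we prove that $o(\Sigma)\leq c+1$. Choose a partition $S=S_1\sqcup\ldots\sqcup S_c$ as in the statement, and let $D_l\leq m$ be the product of the primes in $S_l$. Let $\kappa_l$ be the largest multiple of $D_l$ that does not exceed $m$, so that $\kappa_l>m/2$. The numbers $\kappa_l$ are distinct, because otherwise two blocks could be merged. We order them so that $\kappa_1<\ldots<\kappa_c$, and put $\kappa_0=0$. Define
$$
V=\RR^{2m-2\kappa_c}\oplus\bigoplus_{l=1}^c(\CC_{w_l})^{\kappa_l-\kappa_{l-1}},
\qquad w_1=1,\quad w_l=D_1\cdots D_{l-1}.
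$$
For $p\in S_l$, the weights prime to $p$ are $w_1,\ldots,w_l$. So $k_p(V)=\kappa_l$, which is divisible by $p$. The weight $1$ has multiplicity $\kappa_1>m/2$. Together with condition (2), this shows that the hypotheses of Proposition \ref{prop:action} hold with $n=2m$. Each $w_l$ properly divides the next one, so the isotropy groups of $V$ are exactly $\ZZ_{w_1},\ldots,\ZZ_{w_c}$ and $S^1$. Hence $\Sigma$ has an effective action with $c+1$ orbit types.
\hfill $\Box$

\begin{remark}
The proof shows why Proposition \ref{prop:congruence} cannot by itself give a negative answer to Question \ref{q:HH}. For a semifree action the numbers $k_p(V)$ are all equal, so the congruences at different primes compete. Once enough isotropy groups are allowed, they can be satisfied independently.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stems with many large primes and proof of Theorem \ref{thm:main}}\label{sec:primes}
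%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To make $c$ large in Theorem \ref{thm:formula}, we need an integer $m$ of the form (\ref{eqn:m}) for a set of primes whose product is much larger than $m$. Fixing the primes first and solving congruences would give no such control on $m$. Instead we use a polynomial identity, in which the primes are values of linear forms.

A finite set of linear forms $L_j(z)=g_jz+f_j$, with positive integer coefficients, is {\it admissible} if for every prime $\ell$ there is an integer $z$ such that $\ell$ divides none of the $L_j(z)$. We use the Maynard--Tao theorem in the following form.

\begin{theorem}[{\cite{M1}, \cite{M2}}]\label{thm:Maynard}
For every $s\geq2$ there is $h\geq3$ with the following property. If $L_1,\ldots,L_h$ is an admissible set of distinct linear forms, then for infinitely many positive integers $z$ at least $s$ of the numbers $L_j(z)$ are prime.
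\end{theorem}

\begin{proposition}\label{prop:primes}
Let $s\geq2$. For infinitely many $m$ there is a set $S$ of $s$ odd primes such that:
\begin{enumerate}
\item for every $p\in S$, the integer $m$ has the form (\ref{eqn:m}), and $m\geq2p^2$;
\item the product of any three primes of $S$ is greater than $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $h$ as in Theorem \ref{thm:Maynard}. Put $t_1=h!$ and $t_{j+1}=t_j(t_j^2-1)$, and consider the Pythagorean triples
$$
A_j=t_j^2-1,\qquad B_j=2t_j,\qquad C_j=t_j^2+1,\qquad 1\leq j\leq h .
$$
Each $t_j$ is even and at least $6$, so $\gcd(B_j,C_j)=1$ and $2B_j\leq A_j$. For $j<l$ we have $A_j\,|\,t_l$, hence the $A_j$ are pairwise coprime. Let $A=\prod A_j$ and $C=\prod C_j$. Choose $y_0>0$ with $y_0\equiv-t_j \pmod{A_j}$ for all $j$, and put
$$
y=y_0+Az,\qquad L_j(z)=\frac{C_j\,y+B_j}{A_j}.
$$
The forms $L_j$ have integer coefficients, since $C_jy+B_j\equiv2(y+t_j)\equiv0\pmod{A_j}$. They are distinct, since the ratios $C_j/A_j$ are distinct.

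We check that they are admissible. Let $\ell$ be a prime. There are two cases:
\begin{itemize}
\item If $\ell\leq h$, then $\ell$ divides every $t_j$, so $\ell\nmid A$. Choose $z$ with $y\equiv1\pmod\ell$. Then $A_jL_j(z)\equiv1\pmod \ell$ for all $j$.

\item If $\ell>h$, it is enough to see that each $L_j$ has at most one root modulo $\ell$. This is clear unless $\ell$ divides the leading coefficient $C_j\prod_{l\neq j}A_l$. If $\ell\,|\,C_j$, then $A_jL_j(z)\equiv B_j\not\equiv0$ for all $z$. If $\ell\,|\,A_l$ with $l\neq j$, then $y\equiv-t_l\equiv\epsilon\pmod\ell$, where $\epsilon=\pm1$. So
$$
A_jL_j(z)\equiv\epsilon\,(t_j+\epsilon)^2\pmod\ell .
$$
This is non-zero, because $t_j+\epsilon$ divides $A_j$, which is coprime to $A_l$.
\end{itemize}

By Theorem \ref{thm:Maynard} there are arbitrarily large $z$ for which $s$ of the values $L_j(z)$ are prime. The ratios $C_j/A_j$ are distinct and lie strictly between $1$ and $2$. So for large $z$ these $s$ primes are distinct and lie between $y$ and $2y$. Let $S$ be the set that they form, and put
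$$
m=C^2(y^2-1).
$$

For $p=L_j(z)\in S$, consider the positive integers $a=CA_j/C_j$ and $a'=CB_j/C_j$. They satisfy $a^2+a'^2=C^2$ and $ap-a'=Cy$. Therefore
\begin{equation}\label{eqn:identity}
a^2(p^2-1)-2aa'p=(ap-a')^2-(a^2+a'^2)=m .
\end{equation}
Take $i=a^2$ and $b=2aa'$. Then $2\leq b\leq i$, because $2a'\leq a$. The integer $i$ depends on $j$ but not on $z$, so $i\leq p-2$ for large $z$. This proves (\ref{eqn:m}). Since $C\geq37$, we also have $2p^2<8y^2\leq m$. Finally, the product of three primes of $S$ exceeds $y^3$, which exceeds $m$ for large $z$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
Take $m$ and $S$ as in Proposition \ref{prop:primes}, with $s=2(r-1)$. For each $p\in S$, let $x_p\in\pi^s_{2m}$ be the element of order $p$ given by Corollary \ref{cor:Toda}. By Theorem \ref{thm:KM} there is $\Sigma\in\Theta_{2m}$, of order $\prod_{p\in S}p$, with $x_p(\Sigma)=x_p$ for all $p\in S$. It satisfies the hypotheses of Theorem \ref{thm:formula}.

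The product of any two primes of $S$ is at most $m$, since $m\geq 2p^2$ for all $p\in S$. The product of any three is greater than $m$. So the allowed blocks are those with at most two elements, and $c=r-1$. Hence $o(\Sigma)=r$.
\hfill $\Box$

\medskip

\noindent\emph{Proof of Corollary \ref{cor:sum}.}
Take $m$ and $S=\{p_1,p_2,p_3\}$ as in Proposition \ref{prop:primes}, and choose the classes $x_{p_j}$ as above. By Theorem \ref{thm:formula}, the spheres corresponding to $x_{p_1}+x_{p_2}$ and to $x_{p_3}$ both have $o=2$. Their connected sum has $o=3$.
\hfill $\Box$

\begin{remark}
For small $r$, the identity (\ref{eqn:identity}) gives explicit examples without Theorem \ref{thm:Maynard}. We have
$$
1105=33^2+4^2=32^2+9^2=31^2+12^2,
$$
and the primes $12923$, $13327$, $13757$ satisfy
$$
33\cdot12923-4=32\cdot13327-9=31\cdot13757-12=426455 .
$$
So for $m=426455^2-1105$ these three primes have the properties listed in Proposition \ref{prop:primes}. Thus there is an exotic sphere of dimension $2m$ which admits a circle action with three orbit types, but no semifree one. We have not tried to minimize the dimension.
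\end{remark}

\end{document}
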